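# How many dimensions an associative calculus on $U_\hbar(\mathfrak g)$ needs, and where it needs them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beggs and Majid proved that, for simple $\mathfrak g$, a translation and $\mathfrak g$-covariant calculus of classical dimension on $U_\hbar(\mathfrak g)$ cannot be associative. We remove both covariance assumptions and find, for every Lie algebra, the least dimension of an associative calculus. We evaluate it in all simple types, where the number of extra dimensions is 1 exactly for $sl_k$ and is 248 for $E_8$. We also show that for simple $\mathfrak g$ the obstruction lives at a single point: every nonzero point of $\mathfrak g^*$ has a neighbourhood with an associative first order calculus of classical dimension. Finally, $U_\hbar(\mathfrak g)$ is a cocycle twist of $S(\mathfrak g)$ exactly when $\mathfrak g$ admits a pre-Lie structure, and is always a cochain twist to all orders.

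## 1. Introduction

Our starting point is a theorem of Beggs and Majid [BM2, Theorem 5.1.2] on $U_\hbar(\mathfrak g)$, regarded as a quantisation of $\mathfrak g^*$. For simple $\mathfrak g$, no calculus on it is at once associative, of classical dimension, translation covariant and $\mathfrak g$-covariant. The strongest version known to us is due to Majid and Tao [MT]. They keep only translation covariance, and show that a connected associative calculus of classical dimension exists if and only if $\mathfrak g$ admits a pre-Lie structure. The semisimple case goes back to Martini, Post and Kersten [MPK]. In all these results the commutators $[x,{\rm d}y]$ have constant coefficients. Associativity can be rescued by adjoining extra 1-forms, and for $su_2$ one is enough [BaM, Ma].

We allow arbitrary coefficients and determine both the size and the location of the obstruction. Let $n=\dim\mathfrak g$, and let $m(\mathfrak g)$ be the least dimension of a module admitting an injective 1-cocycle. Our main results are these.

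1. With no covariance assumed, the least dimension of an associative calculus near $0\in\mathfrak g^*$ is exactly $m(\mathfrak g)$. The same lower bound holds for $\mathfrak g$-covariant calculi on any open set (Theorem 3.2.1).
2. For simple $\mathfrak g$ the number $m(\mathfrak g)-n$ of extra dimensions is $1$ for $sl_k$, $2r-1$ for $sp_{2r}$, and $k-1$ for $so_k$ with $k\ge7$. There are four exceptions: it is $6,9,10,8$ for $sp_8,so_{11},so_{12},so_{16}$. For $G_2,F_4,E_6,E_7,E_8$ it is $7,26,27,35,248$ (Theorem 4.2.1).
3. For simple $\mathfrak g$, the origin is the only point near which extra dimensions are needed for a first order calculus (Theorem 5.1.2). For $sl_k$ this holds for the whole exterior algebra (Theorem 5.2.1).

The lower bound at the origin is elementary. Karabegov [Ka] uses a similar reduction to exclude torsion-free connections preserving the Poisson tensor. The computation of $m(\mathfrak g)$ rests on classical generic stabilisers [El, Ig, SK]. We have not found its outcome in the literature. The closest statement is Burde's theorem [Bu] that, for simple $\mathfrak g$, the algebra $\mathfrak g\oplus\mathbb C$ is pre-Lie only if $\mathfrak g=sl_k$. We know of no precedent for the third result.

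The paper is arranged as follows. Section 2 fixes definitions and builds calculi from modules. Sections 3, 4 and 5 prove the three results in turn. Section 6 returns to the twists of [BM2]. There we decide when a cocycle twist exists, and deduce from the Kashiwara–Vergne theorem the all-orders cochain anticipated in [BM2, §§5.4–5.5].

Throughout, $\mathfrak g$ and the modules used in the definition of $m(\mathfrak g)$ are finite-dimensional over $\mathbb C$. The parameter $\hbar$ is formal, and products and maps are $\mathbb C[[\hbar]]$-linear.

## 2. Preliminaries: calculi with extra dimensions

### 2.1 Definitions

Let $\{e_i\}$ be a basis of $\mathfrak g$, with corresponding partial derivatives $\partial^i$ on $S(\mathfrak g)=\mathbb C[\mathfrak g^*]$. For $0\ne f\in S(\mathfrak g)$ put
$$M=\{\xi\in\mathfrak g^*: f(\xi)\neq0\},\qquad A=S(\mathfrak g)[f^{-1}].$$
In Sections 2–5 one may equally take complex smooth functions on an open subset of the dual of a real form.

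A *quantisation* $A_\hbar$ is an associative unital product $\bullet$ on $A[[\hbar]]$ deforming that of $A$, with $[a,b]_\bullet=\hbar\{a,b\}+O(\hbar^2)$. Here $\{x,y\}=[x,y]$ for $x,y\in\mathfrak g$. The basic example is $U_\hbar(\mathfrak g)$, with relations $xy-yx=\hbar[x,y]$, identified with $S(\mathfrak g)[[\hbar]]$ by symmetrisation. Each order of this Campbell–Baker–Hausdorff (CBH) product is bidifferential with polynomial coefficients [Gu], so it extends to every $A$.

For an $A$-module $E$ write $E_\xi=E/\mathfrak m_\xi E$, where $\mathfrak m_\xi$ is the ideal of the point $\xi$.

**Definition 2.1.1.** An *associative calculus of dimension $N$* on $A_\hbar$ consists of:

- a finitely generated projective $A$-module $E$ of rank $N$;
- an $A_\hbar$-bimodule structure on $\Omega^1=E[[\hbar]]$, with both actions reducing to the given one modulo $\hbar$;
- a derivation ${\rm d}:A_\hbar\to\Omega^1$ such that, for every $\xi\in M$, the map $\zeta_\xi:\mathfrak g\to E_\xi$ given by $x\mapsto{\rm d}x$ modulo $\hbar$ is injective.

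The last condition says that the classical cotangent bundle survives inside $E$. Thus $N\ge n$. In the case $N=n$, called *classical dimension*, the ${\rm d}e_i$ form a basis and we have a deformation of the ordinary 1-forms.

An *exterior algebra* of dimension $N$ is an extension of such a calculus to a differential graded algebra structure on $(\Lambda_AE)[[\hbar]]$ deforming the wedge product. A calculus is *connected* if $\ker{\rm d}=\mathbb C[[\hbar]]$. It is *$\mathfrak g$-covariant* if $\mathfrak g$ acts on $A_\hbar$ and $\Omega^1$ by operators $L_x$ that are derivations of all products, commute with ${\rm d}$, and reduce to $\{x,\ \}$ on $A$.

A *1-cocycle* is a linear map $\zeta$ from $\mathfrak g$ to a module with
$$\zeta([x,y])=x\cdot\zeta(y)-y\cdot\zeta(x).$$
A faithful representation $\mathfrak g\to{\rm End}(P)$ is an injective cocycle for left multiplication, so $m(\mathfrak g)$ is finite by Ado's theorem. A pre-Lie structure on $\mathfrak g$ is a module structure on the vector space $\mathfrak g$ for which the identity map is a cocycle. One exists precisely when $m(\mathfrak g)=n$.

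### 2.2 Calculi from modules

For a module $V$, put $\Omega_V=(\Lambda V\otimes A)[[\hbar]]$ with product
$$(\alpha\otimes a)\bullet(\beta\otimes b)=\sum_{r\ge0}\frac{\hbar^r}{r!}\,\alpha\wedge(e_{i_1}\cdots e_{i_r}\cdot\beta)\otimes(\partial^{i_1}\cdots\partial^{i_r}a)\bullet b,$$
where the last product is the CBH one. On polynomials this is the cross product of $\Lambda V$ by $U_\hbar(\mathfrak g)$, with relations
$$xy-yx=\hbar[x,y],\qquad xv-vx=\hbar\,x\cdot v,\qquad vw+wv=0.\tag{1}$$
At each order in $\hbar$, associativity is an identity between polydifferential operators. It therefore persists for every $A$. The next construction is known [MPK, MT, MKM].

**Proposition 2.2.1.** *Let $M=\mathfrak g^*$ and let $\zeta:\mathfrak g\to V$ be an injective cocycle. Then ${\rm d}x=\zeta(x)$, ${\rm d}v=0$ makes $\Omega_V$ a connected exterior algebra on $U_\hbar(\mathfrak g)$ of dimension $\dim V$.*

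*Proof.* Applied to the relations (1), ${\rm d}$ gives respectively $\hbar$ times the cocycle identity, the relation $\zeta(x)v+v\zeta(x)=0$, and zero. So ${\rm d}$ is well defined. The derivation ${\rm d}^2$ vanishes on generators. Modulo $\hbar$ we have ${\rm d}a=\zeta(e_i)\partial^ia$, so the leading coefficient of an element of $\ker{\rm d}$ is constant. Subtracting it and repeating proves connectedness. ∎

If $\dim V=m(\mathfrak g)$ then $\zeta(\mathfrak g)$ generates $V$ as a module. By (1), the exact forms then generate $\Omega^1$ once $\hbar$ is inverted.

## 3. The obstruction without covariance

### 3.1 The semiclassical data

Given a calculus, define $\nabla_a:E\to E$ for $a\in A$ by
$$a\bullet\omega-\omega\bullet a=\hbar\nabla_a\omega+O(\hbar^2).$$
In this section ${\rm d}$ and $L_x$ also denote their reductions modulo $\hbar$. In classical dimension, (2) below is the flat Poisson-compatible preconnection of [BM1, Ha].

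**Lemma 3.1.1.** *We have*
$$\nabla_a(b\omega)=\{a,b\}\omega+b\nabla_a\omega,\qquad \nabla_a{\rm d}b-\nabla_b{\rm d}a={\rm d}\{a,b\},\qquad[\nabla_a,\nabla_b]=\nabla_{\{a,b\}}.\tag{2}$$
*These identities need associativity only modulo $\hbar^3$. In the $\mathfrak g$-covariant case, also*
$$L_x(b\omega)=\{x,b\}\omega+bL_x\omega,\qquad L_x{\rm d}b={\rm d}\{x,b\},\qquad[L_x,\nabla_b]=\nabla_{\{x,b\}}.\tag{3}$$

*Proof.* For (2), take the terms of order $\hbar$, $\hbar$ and $\hbar^2$ respectively in
$$[a,b\bullet\omega]=[a,b]\bullet\omega+b\bullet[a,\omega],\qquad{\rm d}[a,b]=[a,{\rm d}b]-[b,{\rm d}a],$$
$$[a,[b,\omega]]-[b,[a,\omega]]=[[a,b],\omega].$$
For (3), apply $L_x$ to $b\bullet\omega$, ${\rm d}b$ and $[b,\omega]$ and take leading terms. ∎

### 3.2 The least dimension

**Theorem 3.2.1.** *Let $\mathfrak g$ be any Lie algebra, and consider an associative calculus of dimension $N$ on any quantisation $A_\hbar$. If $0\in M$, or if the calculus is $\mathfrak g$-covariant, then $N\ge m(\mathfrak g)$. Conversely, $U_\hbar(\mathfrak g)$ has a connected exterior algebra of dimension $m(\mathfrak g)$.*

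*Proof.* Suppose that $0\in M$. Every Poisson bracket vanishes at $0$, so by (2) each $\nabla_x$, $x\in\mathfrak g$, preserves $\mathfrak m_0E$ and acts on $E_0$. The other two identities in (2) say that this is a representation and that $\zeta_0$ is a cocycle. As $\zeta_0$ is injective, $N\ge m(\mathfrak g)$.

Suppose instead that the calculus is covariant. By (2) and (3), the operator $\rho_x=L_x-\nabla_x$ is $A$-linear, so it acts on every fibre $E_\xi$. Moreover
$$[\rho_x,\rho_y]=L_{[x,y]}-2\nabla_{[x,y]}+\nabla_{[x,y]}=\rho_{[x,y]},$$
$$\rho_x{\rm d}y-\rho_y{\rm d}x=2\,{\rm d}[x,y]-{\rm d}[x,y]={\rm d}[x,y].$$
Thus $\zeta_\xi$ is an injective cocycle for $\rho$ at every $\xi\in M$, and again $N\ge m(\mathfrak g)$.

The converse is Proposition 2.2.1. ∎

In particular, $U_\hbar(\mathfrak g)$ has an associative calculus of classical dimension, covariant or not, if and only if $\mathfrak g$ admits a pre-Lie structure. This excludes all nonzero perfect Lie algebras [He], and also some nilpotent ones [Be].

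### 3.3 The price of $\mathfrak g$-covariance

Imposing $\mathfrak g$-covariance at the origin raises the bound further, again without any translation covariance.

**Theorem 3.3.1.** *Let $\mathfrak g$ be simple, and let $p$ be the least dimension of a nontrivial module. A $\mathfrak g$-covariant associative calculus with $0\in M$ has dimension at least $p^2$. This value is attained on $U_\hbar(\mathfrak g)$.*

*Proof.* By (2) and (3), $[\rho_x,\nabla_y]=0$. So $E_0$ is a $\mathfrak g\oplus\mathfrak g$-module through $(\nabla,\rho)$, and $L$ is the diagonal action. Let $E'$ be the sum of the irreducible summands $P\boxtimes P'$ with $P$ nontrivial. By Whitehead's lemma, $\zeta_0(x)=\nabla_xv$ for some $v\in E'$, and $v\ne0$. By (3),
$$\nabla_xL_yv=L_y\zeta_0(x)-\zeta_0([y,x])=0.$$
Since $E'$ has no nonzero $\nabla$-invariants, $L_yv=0$. Hence some summand of $E'$ has a nonzero diagonal invariant. For that summand $P'\cong P^*$, so $N\ge p^2$.

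For equality take $\dim P=p$ and apply Proposition 2.2.1 to $\mathfrak g\to{\rm End}(P)$, as is done for $su_2$ in [BaM]. The commutator actions on $\mathfrak g$ and ${\rm End}(P)$ preserve (1) and commute with ${\rm d}$. ∎

## 4. The number of extra dimensions for simple $\mathfrak g$

### 4.1 Locally free modules

Call a module *locally free* if some vector has zero stabiliser in $\mathfrak g$. Such vectors form a Zariski open set. For semisimple $\mathfrak g$ every cocycle has the form $x\mapsto x\cdot v$, so $m(\mathfrak g)$ is the least dimension of a locally free module. We use two standard observations.

**Lemma 4.1.1.** *Let $\mathfrak g\neq0$ be semisimple.*

*(a) If $V$ is locally free, the sum of its nontrivial summands has dimension greater than $\dim\mathfrak g$.*

*(b) Suppose generic vectors of $V_1$ have stabiliser conjugate to $\mathfrak h$. Then $V_1\oplus V_2$ is locally free if and only if $V_2$ is locally free over $\mathfrak h$. For "if", one vector of $V_1$ with stabiliser $\mathfrak h$ suffices.*

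*Proof.* (a) Discard the trivial summands. Clearly $\dim V\ge n$. If equality held, there would be an open orbit, and $v\mapsto\det(e_1v,\dots,e_nv)$ would be a nonzero invariant polynomial of degree $n$. But an invariant is constant on the open orbit, hence everywhere.

(b) The stabiliser of $(v_1,v_2)$ is the stabiliser of $v_2$ in $\mathfrak g_{v_1}$. If the sum is locally free, we may take $v_1$ generic. ∎

We denote irreducible modules by their dimensions where convenient, and use three groups of known facts.

**(F1) Small modules** (Weyl's dimension formula; see the tables in [Lu]).

- For $so_k$ with $k\ge7$, the nontrivial irreducibles of dimension below $k(k+1)/2-1$ are the vector module, the adjoint module and, for $k\le14$ or $k=16$, the (half-)spin modules of dimension $2^{\lfloor(k-1)/2\rfloor}$.
- For $sp_{2r}$ with $r\ge2$, those of dimension below $2r^2+3r-1$ are $\mathbb C^{2r}$, the module $\Lambda^2_0$ of dimension $2r^2-r-1$, the adjoint module, $\Lambda^3_0=14$ for $r=3$, and $\Lambda^4_0=42$ for $r=4$.
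- The first nontrivial dimensions are $7,14,27$ for $G_2$; $26,52,273$ for $F_4$; $27,78,351$ for $E_6$; $56,133,912$ for $E_7$; and $248,3875$ for $E_8$.

**(F2) Generic stabilisers** [El, Ig, SK].

- In $so_k$, $a<k$ vectors have stabiliser $so_{k-a}$. Spinors restrict to sums of spinors.
- In $so_{10}$, two half-spinors of equal chirality have stabiliser $G_2$.
- In $so_{11}$, a spinor has stabiliser $sl_5$, under which $32=\Lambda\mathbb C^5$.
- The modules $56,27,26$ of $E_7,E_6,F_4$ have stabilisers $E_6,F_4,so_8$. They restrict as $27+27^*+1+1$, as $26+1$, and as $8_v+8_s+8_c+1+1$.

**(F3) Split symmetric pairs.** We have $sl_k=so_k\oplus S^2_0$, $E_6=sp_8\oplus42$ and $E_8=so_{16}\oplus128$. In each case the second summand contains a Cartan subalgebra of the whole algebra. A regular element of that subalgebra shows that the second summand is locally free over the first.

### 4.2 The table

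**Theorem 4.2.1.** *For simple $\mathfrak g$, the least dimension of an associative calculus on $U_\hbar(\mathfrak g)$ is as follows.*

| $\mathfrak g$ | $m(\mathfrak g)$ | $m(\mathfrak g)-n$ | a minimal module |
|---|---|---|---|
| $sl_k$, $k\ge2$ | $k^2$ | $1$ | $(\mathbb C^k)^{\oplus k}$ |
| $sp_{2r}$, $r\ge2$, $r\ne4$ | $2r^2+3r-1$ | $2r-1$ | $\Lambda^2_0\oplus\mathbb C^{2r}\oplus\mathbb C^{2r}$ |
| $sp_8$ | $42$ | $6$ | $42$ |
| $so_k$, $k\ge7$, $k\ne11,12,16$ | $k(k+1)/2-1$ | $k-1$ | $S^2_0$ |
| $so_{11}$ | $64$ | $9$ | $32+32$ |
| $so_{12}$ | $76$ | $10$ | $12+32+32$ |
| $so_{16}$ | $128$ | $8$ | $128$ |
| $G_2$ | $21$ | $7$ | $14+7$ |
| $F_4$ | $78$ | $26$ | $52+26$ |
| $E_6$ | $105$ | $27$ | $78+27$ |
| $E_7$ | $168$ | $35$ | $56+56+56$ |
| $E_8$ | $496$ | $248$ | $248+248$ |

*Proof.* By Theorem 3.2.1 it suffices to compute $m(\mathfrak g)$. We first show that the listed modules are locally free, using Lemma 4.1.1(b) throughout.

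For $sl_k$, take the identity matrix. The rows for $sp_8$, $so_{16}$ and general $so_k$ are (F3).

For $sp_{2r}$, let $u_i,u_i'$ be a symplectic basis. The element $\sum\lambda_iu_i\wedge u_i'$, with distinct $\lambda_i$ of sum zero, has stabiliser $sl_2^{\oplus r}$. No nonzero element of this kills both $\sum u_i$ and $\sum u_i'$.

For $so_{11}$, one spinor reduces us to $sl_5$ acting on $\Lambda\mathbb C^5$. A vector and a covector reduce this to $sl_4=so_6$ acting on $\Lambda^2\mathbb C^5\oplus\Lambda^3\mathbb C^5=6+6+4+4^*$. The two copies of $6$ reduce it to $sl_2\oplus sl_2$. Each factor acts on its own two copies of $\mathbb C^2$ in $4+4^*$, so the stabiliser is zero. For $so_{12}$, the vector reduces us to the case of $so_{11}$.

The sum of the adjoint module and a nontrivial module is always locally free: take a regular element of a Cartan subalgebra and a sum of weight vectors, one for each weight. This covers $G_2,F_4,E_6,E_8$.

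For $E_7$, one $56$ reduces us to $E_6$ acting on four copies of $27$ or $27^*$. One of these reduces us to $F_4$ acting on three copies of $26$. One of these reduces us to $so_8$ acting on $2(8_v+8_s+8_c)$. The two copies of $8_v$ leave $sl_4$ acting on $4(4+4^*)$, which is locally free.

For minimality, suppose that $V$ is locally free, has no trivial summands, and has dimension below the tabulated value $m$. By Lemma 4.1.1(a),
$$n<\dim V<m.\tag{4}$$
This is already impossible for $sl_k$.

*Exceptional types.* By (F1), the only module satisfying (4) is a sum of three copies of $27$ or $27^*$ for $E_6$. The first copy reduces us to $F_4$ acting on a module whose nontrivial part has dimension $52=\dim F_4$. This contradicts Lemma 4.1.1(a).

*Symplectic types.* An adjoint summand would force $\dim V\ge n+2r>m$. Any $a<2r$ vectors are orthogonal to some $u\ne0$, and so are killed by $w\mapsto\omega(u,w)u$. Since $4r^2>m$, the module $V$ is not a sum of copies of $\mathbb C^{2r}$. By (F1), it therefore has a summand of dimension $2r^2-r-1$. By (4), the complement has dimension strictly between $2r+1$ and $4r$. By (F1), no module without trivial summands has such a dimension.

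*Orthogonal types.* An adjoint summand would force $\dim V\ge n+k>m$. A locally free sum of vector modules needs at least $k-1$ of them, and $k(k-1)>m$. So $V$ consists of $a$ vector modules and $b\ge1$ spinor modules. The solutions $(k;a,b)$ of (4) fall into five groups. In each we first pass to $so_{k-a}$ acting on the spinors, except when $k=8$.

- $(7;2,1)$, $(10;3,1)$, $(12;3,1)$, $(14;2,1)$. We obtain $so_5,so_7,so_9,so_{12}$, of dimensions $10,21,36,66$, acting on modules of dimensions $8,16,32,64$. This contradicts Lemma 4.1.1(a).
- $(7;1,2)$, $(9;3,1)$. We obtain $sl_4$ acting on two vectors and two covectors. The generic stabiliser is $sl_2$.
- $(7;0,3)$. The spin module of $so_7$ is orthogonal, so there are six independent invariant inner products. Orbits have dimension at most $24-6<21$.
- $k=8$ with $a+b=4$, and $(9;1,2)$, $(10;2,2)$. We obtain $so_8$ acting on four 8-dimensional orthogonal modules of at most three types. There are at least $3+1+1$ independent invariant inner products. Orbits have dimension at most $32-5<28$.
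- $(10;0,3)$. Two of the half-spinors have equal chirality, and they reduce us to $G_2$ acting on a 16-dimensional module. By (F1) its nontrivial part has dimension at most $14$. This contradicts Lemma 4.1.1(a).

Thus no such $V$ exists. ∎

So the single extra direction proposed as time in [Ma] suffices for $sl_k$ and for no other simple Lie algebra, however much covariance is given up.

## 5. Associative calculi away from the origin

Theorem 3.2.1 leaves open one situation, in which $0\notin M$ and no covariance is imposed. We now show that there the obstruction disappears locally. The idea is to keep the bimodule of Section 2.2 and make ${\rm d}$ the commutator with a 1-form whose coefficients are not constant.

### 5.1 First order calculi for all simple $\mathfrak g$

**Lemma 5.1.1.** *Let $\mathfrak g$ be simple and $0\ne\xi\in\mathfrak g^*$. There is a Cartan subalgebra $\mathfrak t$ whose root vectors all satisfy $\xi(e_\alpha)\ne0$. It meets the stabiliser $\mathfrak g_\xi$ trivially.*

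*Proof.* Fix any Cartan subalgebra. The coadjoint orbit of $\xi$ spans $\mathfrak g^*$, so no $e_\alpha$ vanishes identically on it. The orbit is an irreducible variety, so it has a point at which no $e_\alpha$ vanishes. Conjugating this point back to $\xi$ gives $\mathfrak t$. If $t\in\mathfrak t\cap\mathfrak g_\xi$, then $0=\xi([t,e_\alpha])=\alpha(t)\xi(e_\alpha)$ for all $\alpha$. Hence $t=0$. ∎

**Theorem 5.1.2.** *Let $\mathfrak g$ be simple and $\xi\in\mathfrak g^*$. The CBH quantisation of some Zariski neighbourhood of $\xi$ has an associative calculus of classical dimension if and only if $\xi\neq0$.*

*Proof.* The case $\xi=0$ is excluded by Theorem 3.2.1 and Lemma 4.1.1(a).

Let $\xi\ne0$, and choose a regular element $h\in\mathfrak t$ with $\mathfrak t$ as in Lemma 5.1.1. Then $x\mapsto[x,h]$ is injective on $\mathfrak g_\xi$. The form $\xi([\ ,\ ])$ is nondegenerate on a complement to $\mathfrak g_\xi$. Choose two bases $x_j$ and $y_j$ of this complement with $\xi([x_i,y_j])=\delta_{ij}$. A complement to $[\mathfrak g_\xi,h]$ in $\mathfrak g$ has the same dimension, and we choose a basis $w_j$ of it.

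Let $V=\mathfrak g$ be the adjoint module, and let $\Omega^1$ be the degree one part of $\Omega_V$. Define
$$\theta=h\otimes1+\sum_j\big(w_j-[x_j,h]\big)\otimes\big(y_j-\xi(y_j)\big),\qquad{\rm d}a=\hbar^{-1}(a\bullet\theta-\theta\bullet a).$$
The commutator is divisible by $\hbar$, so ${\rm d}$ is a well defined derivation. For $x\in\mathfrak g$, the relations (1) give
$$\zeta_\xi(x)=[x,h]+\sum_j\xi([x,y_j])\big(w_j-[x_j,h]\big).$$
This equals $[x,h]$ for $x\in\mathfrak g_\xi$, and $w_j$ for $x=x_j$. Hence $\zeta_\xi$ is bijective.

The function $f(\xi')=\det\zeta_{\xi'}$ is a polynomial with $f(\xi)\ne0$. Over $A=S(\mathfrak g)[f^{-1}]$, all the conditions of Definition 2.1.1 hold with $N=n$. ∎

By Theorem 3.2.1, none of these calculi is $\mathfrak g$-covariant, and each such $f$ vanishes at $0$.

### 5.2 The whole exterior algebra for $sl_k$

**Theorem 5.2.1.** *For $\mathfrak g=sl_k$, every $\xi\ne0$ has a Zariski neighbourhood on which the CBH quantisation extends to an exterior algebra of classical dimension.*

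*Proof.* By Lemma 5.1.1, choose the basis of $\mathbb C^k$ so that the matrix units satisfy $\xi(E_{ik})\ne0$ for all $i<k$. Let
$$V=P_1\oplus\dots\oplus P_{k-1}\oplus\langle\eta_1,\dots,\eta_{k-1}\rangle,$$
where each $P_i$ is a copy of $\mathbb C^k$ and the $\eta_i$ are invariant. Then $\dim V=k^2-1=n$.

Let $u_i\in P_i$ be the $i$th basis vector and put $h_j=E_{jj}-E_{kk}$, so that $h_j\cdot u_i=\delta_{ij}u_i$. Define an odd derivation $Q$ of $\Lambda V$ by $Q\eta_i=0$ and $Qv=\eta_iv$ for $v\in P_i$. It commutes with $\mathfrak g$ and squares to zero. So it extends to a square-zero derivation of $\Omega_V$ killing $A$.

Put $\theta=\sum_i(u_i+h_i\eta_i)$. By (1),
$$\theta\bullet\theta=\sum_{i,j}(u_ih_j-h_ju_i)\eta_j=\hbar\sum_i\eta_iu_i=\hbar\,Q\theta.$$
With ${\rm ad}$ the graded commutator, the odd derivation ${\rm d}=Q-\hbar^{-1}{\rm ad}_\theta$ therefore satisfies
$${\rm d}^2=\hbar^{-2}\,{\rm ad}_{\theta\bullet\theta-\hbar Q\theta}=0.$$

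For $x\in\mathfrak g$ we have ${\rm d}x=\sum_i\big(x\cdot u_i+[x,h_i]\eta_i\big)$. Suppose that $\zeta_\xi(x)=0$. The $P_i$ components force $x=\sum_{i<k}c_iE_{ik}$. The $\eta_j$ components then give
$$\sum_i(1+\delta_{ij})\,c_i\,\xi(E_{ik})=0\qquad(j<k).$$
The matrix $(1+\delta_{ij})$ is invertible, so $x=0$. Now localise at $\det\zeta$ as before. ∎

For $sl_2$, with standard basis $e,h,f$ and basis $u_1,u_2$ of $\mathbb C^2$, this reads
$${\rm d}e=-2e\eta,\qquad{\rm d}h=u_1,\qquad{\rm d}f=u_2+2f\eta.$$
It is a three-dimensional associative calculus as soon as $e$ is inverted. We do not know whether Theorem 5.2.1 extends to the other simple types.

## 6. Cocycle and cochain twists to all orders

Let a Lie algebra $\mathcal L$ act on $S(\mathfrak g)$ by derivations, and put $H=U(\mathcal L)$. As in [BM2], a *cochain* is a counital element $F=1+O(\hbar)$ of $H^{\otimes2}[[\hbar]]$. Write $J=F^{-1}$. The twisted algebra $S(\mathfrak g)_F$ has product $\mu\circ J$, where $\mu$ is the commutative product. The cochain is a *cocycle* if
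$$(\Delta\otimes{\rm id})(J)\,J_{12}=({\rm id}\otimes\Delta)(J)\,J_{23}.\tag{5}$$

### 6.1 When a cocycle exists

Obstructions to cocycle twists on compact symplectic manifolds are given in [BEWW]. For $\mathfrak g^*$, Section 3 yields a complete criterion. The twist used below is the one attached to a bijective group cocycle in [KLM, EG], and the resulting product is that of [OG].

**Theorem 6.1.1.** *The following are equivalent.*

*(a) $\mathfrak g$ admits a pre-Lie structure.*

*(b) For some $\mathcal L$ and some cocycle $F$, there is an isomorphism $U_\hbar(\mathfrak g)\cong S(\mathfrak g)_F$ that is the identity modulo $\hbar$.*

*(c) For some $\mathcal L$, there is a cochain satisfying (5) modulo $\hbar^3$ whose twisted product has commutator $\hbar\{\ ,\ \}+O(\hbar^2)$.*

*Proof.* Clearly (b) implies (c).

Assume (c). The algebra $\mathcal L$ acts on the ordinary 1-forms by Lie derivatives, and these commute with ${\rm d}$. Twisting the products by $J$ gives a calculus of classical dimension that is associative modulo $\hbar^3$. Lemma 3.1.1 and the proof of Theorem 3.2.1 apply and give $m(\mathfrak g)=n$, which is (a).

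Assume (a). Let $V$ be $\mathfrak g$ with a module structure satisfying $x\cdot y-y\cdot x=[x,y]$. Let $\mathcal L=\mathfrak g\ltimes V^*$ act on $S(V)=S(\mathfrak g)$, with $\mathfrak g$ acting through $V$ and $V^*$ by differentiation.

The identity cocycle integrates to a cocycle $\pi$ from the formal group of $\mathfrak g$ to $V$, with $\pi(gg')=\pi(g)+g\cdot\pi(g')$. Its linear part is the identity, so it has an inverse $v\mapsto g(v)$. This is a group-like element of $U(\mathfrak g)$ with coefficients formal functions of $v$, and
$$g(v)g(w)=g\big(v+g(v)\cdot w\big).$$
Regard $S(V^*)\subset H$ as functions of $v$, and use subscripts for tensor factors. Put $J=g_2(\hbar v_1)$, which is counital. In $H$ we have $\varphi(v)\,g=g\,\varphi(g\cdot v)$ for every function $\varphi$. So the left side of (5) is
$$g_3(\hbar v_1+\hbar v_2)\,g_2(\hbar v_1)=g_2(\hbar v_1)\,g_3\big(\hbar v_1+g(\hbar v_1)\cdot\hbar v_2\big)=g_2(\hbar v_1)\,g_3(\hbar v_1)\,g_3(\hbar v_2),$$
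which is the right side.

The $\hbar^r$ term of $J$ differentiates the first factor $r$ times. Hence $x\bullet y=xy+\hbar\,x\cdot y$, and so $x\bullet y-y\bullet x=\hbar[x,y]$. The resulting homomorphism $U_\hbar(\mathfrak g)\to S(\mathfrak g)_F$ is the identity modulo $\hbar$, and is therefore an isomorphism. ∎

### 6.2 The cochain and the Duflo map

Now take $\mathcal L=\mathfrak g\ltimes\mathfrak g^*$, acting by the adjoint action and by differentiation. In [BM2, Theorem 5.4.1 and §5.5], a cochain for the CBH product is found modulo $\hbar^3$. It is expected there that one exists to all orders, reproducing the group coproduct and reducing to the coboundary of the Duflo element. We deduce this from the theorem of Alekseev and Meinrenken [AM], which carries all the depth. The passage from an infinitesimal solution to a finite one follows [AT].

View $S(\mathfrak g^*)^{\otimes2}\subset H^{\otimes2}$ as functions of $(x,y)\in\mathfrak g^2$, and put
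$$C=\hbar^{-1}\log(e^{\hbar x}e^{\hbar y}),\qquad\gamma(x)={\det}^{1/2}\frac{\sinh(\hbar\,{\rm ad}_x/2)}{\hbar\,{\rm ad}_x/2},\qquad\kappa=\frac{\gamma(x)\gamma(y)}{\gamma(C)}.$$
Let $\ell_i$ be a basis of $\mathfrak g\oplus\mathfrak g\subset H^{\otimes2}$. Write $\ell_i(\varphi)=[\ell_i,\varphi]$ for its action on functions, and a dot for ${\rm d}/{\rm d}\hbar$.

The Kashiwara–Vergne theorem, in version II of [AM], provides a pair $\beta=(\beta^1,\beta^2)$ of universal Lie series in $x,y$ such that the components $b^i$ of $\hbar^{-1}\beta(\hbar x,\hbar y)$ satisfy
$$\dot C=\sum_ib^i\,\ell_i(C),\qquad\dot\kappa=\sum_i\ell_i(b^i\kappa).\tag{6}$$
These formal identities hold over $\mathbb C$ as well as $\mathbb R$ [AT]. The Duflo function in [AM] differs from $\gamma$ by the factor $e^{-\hbar\,{\rm tr}\,{\rm ad}_x/4}$, which cancels in $\kappa$.

**Theorem 6.2.1.** *Put $B=\sum_i\ell_ib^i$, and define $J=F^{-1}$ by $\dot J=-JB$ and $J|_{\hbar=0}=1$. Then $F$ is a cochain commuting with $\Delta\mathfrak g$, and the following hold to all orders.*

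*(i) $F(\Delta\varphi)F^{-1}=\varphi\circ C$ for all $\varphi\in S(\mathfrak g^*)$.*

*(ii) The product of $S(\mathfrak g)_F$ is the CBH product.*

*(iii) $F^{-1}\equiv(\Delta\gamma)(\gamma^{-1}\otimes\gamma^{-1})$ modulo the left ideal generated by $\mathfrak g\oplus\mathfrak g$.*

*Proof.* Lie series are equivariant, so $B$ and $J$ commute with $\Delta\mathfrak g$.

For counitality, note that $\beta^2(0,y)=cy$ for a universal constant $c$. At $x=0$ the second equation of (6) reads $c\,{\rm tr}\,{\rm ad}_y=0$. Taking $\mathfrak g$ non-unimodular gives $c=0$, so $(\epsilon\otimes{\rm id})B=0$. In the same way $({\rm id}\otimes\epsilon)B=0$. Hence $J$ is counital.

(i) The first equation of (6) says that $\varphi\circ C$ has derivative $[B,\varphi\circ C]$. So $J(\varphi\circ C)J^{-1}$ is independent of $\hbar$. At $\hbar=0$ it equals $\varphi(x+y)=\Delta\varphi$.

(ii) Let $\varepsilon$ denote evaluation at $0$. The pairing $\langle\varphi,a\rangle=\varepsilon(\varphi\triangleright a)$ between $S(\mathfrak g^*)$ and $S(\mathfrak g)$ is nondegenerate. Since $e^x\bullet e^y=e^C$, the CBH product is the transpose of $\varphi\mapsto\varphi\circ C$. We have $\varepsilon\circ\ell_i=0$, so $\varepsilon\circ B=0$ and $\varepsilon\circ J=\varepsilon$. For $u\in S(\mathfrak g)^{\otimes2}$, part (i) gives
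$$\langle\varphi,\mu(Ju)\rangle=\varepsilon\big((\Delta\varphi)Ju\big)=\varepsilon\big(J(\varphi\circ C)u\big)=\langle\varphi\circ C,u\rangle.$$

(iii) The second equation of (6) gives $B\kappa=\dot\kappa+\kappa\sum_ib^i\ell_i$. Hence $W=J\kappa$ satisfies
$$\dot W=-W\sum_ib^i\ell_i,$$
and so $W\equiv1$ modulo the left ideal. By (i), $J=(\Delta\gamma)\,W\,(\gamma^{-1}\otimes\gamma^{-1})$. Since $\gamma$ commutes with $\mathfrak g$, the claim follows. ∎

We make no claim of uniqueness for this cochain. By Theorem 6.1.1, if $\mathfrak g$ has no pre-Lie structure then it fails the cocycle identity modulo $\hbar^3$. So does every other cochain inducing the same Poisson bracket, for every choice of $\mathcal L$.
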